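# A norm proof of Ma's period bound for totally degenerate curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma bounded from below the period of the Brauer class that obstructs a tautological line bundle on the Picard scheme of a totally degenerate curve. We prove his theorem in a few lines, by showing that $t^{\mathrm{period}}$ is a norm in a cyclic extension of rational function fields and comparing degrees in $t$. The same method shows that the period and the index both equal the gcd of the sizes of the Galois orbits of components and nodes. This answers two questions of Ma.

## 1. Introduction

Let $X$ be a proper, geometrically connected curve over a field $k$, and let $k'/k$ be a finite Galois extension with group $G$. Assume that $X_{k'}$ is obtained from finitely many projective lines by gluing pairs of $k'$-points into nodes. The dual graph $\Gamma$ has a vertex for each line and an edge for each node. The group $G$ acts on $\Gamma$, possibly reversing edges. Put
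$$H=H_1(\Gamma,\mathbb Z),\qquad J=\mathrm{Pic}^0_{X/k}.$$
Let $\alpha\in\mathrm{Br}(J)$ be the obstruction to a tautological line bundle on $X\times J$; its definition is recalled in §2. Its order is the *period* $\mathrm{per}(\alpha)$.

Ma [Ma] studies the universal totally degenerate stable curve whose dual graph is a given graph $\Gamma$ of minimum degree at least $4$. This is a curve as above, with $G=\mathrm{Aut}(\Gamma)$. For that curve, the following is his main theorem [Ma, Theorem 4.3].

**Theorem 1.** *Let $\sigma\in G$ have order $m$, and suppose that it acts on a simple loop $L\subset\Gamma$ by a rotation of order $m$. If $\mathbb ZL$ is a direct summand of $H$ as a $\langle\sigma\rangle$-module, then $m$ divides $\mathrm{per}(\alpha)$.*

The introduction of [Ma] abbreviates the rotation hypothesis to "$L$ is fixed by $\sigma$". The full hypothesis appears just before Theorem 4.3 there, and it cannot be dropped (see Remark 3).

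**Previous work.** The only earlier proof I know is Ma's. It introduces two auxiliary classes in group cohomology, a descent obstruction and a Yoneda extension class. It relates them to $\alpha$ by a comparison of spectral sequences and a cocycle calculation, and it shows that both comparison maps are injective [Ma, Propositions 3.4, 3.5 and 3.7–3.10]. It then evaluates an iterated connecting homomorphism. Ma also proves upper bounds [Ma, Theorems 4.1, 4.2 and 4.4], which determine the period and index in several examples.

The norm identity used below has a precedent in Kollár [K, 63–65]. For a circle of rational curves rotated by a cyclic Galois group, he identifies the degree-zero line bundles defined over the ground field with the norms. Our final comparison of degrees is the classical way to find the period of a cyclic algebra with an indeterminate as parameter.

**What is new.** We use the direct summand to write down one point of $J$ over a rational function field, and we test $\alpha$ at that point. The proof needs only the definition of $\alpha$ and the description of line bundles by gluing. It uses no auxiliary classes, no group cohomology, no comparison or injectivity statements, and no result of [Ma]. It works in every characteristic, and it needs neither universality, stability, nor a bound on vertex degrees.

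The proof of Theorem 1 is complete in §§2–3. The separate §4 uses the same method to find the exact answer. Write $\mathrm{ind}(\alpha)$ for the index of $\alpha$ over the function field $k(J)$.

**Theorem 2.** *Let $d$ be the gcd of the sizes of the $G$-orbits on the vertices and on the unoriented edges of $\Gamma$. Then*
$$\mathrm{per}(\alpha)=\mathrm{ind}(\alpha)=d.$$

The integer $d$ also appears in recent graph-theoretic work of Cançado, Coutinho and Spier [CCS]. They lift a group of automorphisms of $\Gamma$ to the maximal abelian cover, and show that the resulting extension by $H$ splits exactly when $d=1$. We do not use that result.

## 2. Two standard facts

### The definition of $\alpha$

For each $k$-scheme $S$ there is an exact sequence [BLR, 8.1/4]
$$\mathrm{Pic}(X_S)\longrightarrow \mathrm{Pic}_{X/k}(S)\xrightarrow{\ \delta\ }\mathrm{Br}(S):=H^2_{\text{ét}}(S,\mathbb G_m), \tag{1}$$
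functorial in $S$. By definition $\alpha=\delta(\iota)$, where $\iota\colon J\to\mathrm{Pic}_{X/k}$ is the inclusion. We write $J$ multiplicatively. For $x\in J(S)$ we have $\delta(x^n)=n\,x^*\alpha$, so:

> **(A)** If $n\alpha=0$ and $x\in J(S)$, then $x^n$ is the class of a line bundle on $X_S$.

### Gluing

Let $R$ be a field containing $k'$. Since $X$ has an $R$-point, $J(R)$ is the group of classes of line bundles $M$ on $X_R$ that have degree zero on every line [BLR, 8.1/4 and 9.2/13].

The pullback of such an $M$ to the line $v$ is trivial. Its sections therefore form a one-dimensional space $M_v$, which evaluation identifies with the fibre at any $R$-point of that line. For an oriented edge $e$ from $v$ to $w$, matching values at the two branches of the node gives an isomorphism $\tau_e\colon M_v\to M_w$. Reversing $e$ inverts $\tau_e$. Conversely, any such spaces and isomorphisms glue to a line bundle, and the two constructions are mutually inverse.

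Composing along a path $P$ gives an $R$-linear map $\tau_P$. For a closed path this is multiplication by a scalar, the *holonomy*, which depends only on the class of the path in $H$.

We can choose bases of the $M_v$ so that $\tau_e=1$ on a spanning tree. The remaining edges then carry arbitrary nonzero scalars, and these are the holonomies of a basis of $H$. Hence:

> **(B)** Holonomy is a group isomorphism $J(R)\cong\mathrm{Hom}(H,R^\times)$.

Holonomy is defined without choices, so it is compatible with every $k$-automorphism $g$ of $R$:
$$(gx)(gz)=g\bigl(x(z)\bigr)\qquad(x\in J(R),\ z\in H). \tag{2}$$
Here $g$ acts on $X_R$ by $1\times\mathrm{Spec}(g^{-1})$, and on $\Gamma$ through $g|_{k'}$.

Likewise, suppose $M$ is pulled back from $X_F$, where $F$ is the fixed field of a finite group of such automorphisms. Then that group acts semilinearly on $M$, sending $M_v$ to $M_{gv}$, and
$$g(\tau_P s)=\tau_{gP}(gs). \tag{3}$$

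## 3. Proof of Theorem 1

After replacing $\sigma$ by another generator of $\langle\sigma\rangle$, we may assume that $L$ is the concatenation of $P,\sigma P,\dots,\sigma^{m-1}P$, where $P$ is an arc from a vertex $v$ to $\sigma v$. Projection onto the summand $\mathbb ZL$ gives a $\sigma$-invariant homomorphism $\lambda\colon H\to\mathbb Z$ with $\lambda(L)=1$.

Let $\sigma$ act on $R=k'(t)$ fixing $t$, and let $F$ be its fixed field. By (B), there is a point $x\in J(R)$ with holonomy
$$x(z)=t^{\lambda(z)}.$$
By (2) it is fixed by $\sigma$, so $x\in J(F)$.

Put $n=\mathrm{per}(\alpha)$. By (A), $x^n$ is the class of a line bundle on $X_F$. Its pullback $M$ to $X_R$ carries an action of $\langle\sigma\rangle$ and has holonomy $t^n$ around $L$.

Choose $0\ne s\in M_v$. Both $\tau_Ps$ and $\sigma s$ span $M_{\sigma v}$, so $\tau_Ps=u\cdot\sigma s$ for some $u\in R^\times$. By (3),
$$\tau_{\sigma^iP}(\sigma^is)=\sigma^i(u)\cdot\sigma^{i+1}s .$$
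Going once around $L$ and using $\sigma^ms=s$, we get
$$t^n=u\cdot\sigma(u)\cdots\sigma^{m-1}(u).$$
The $m$ rational functions on the right all have the same degree in $t$ (degree of numerator minus degree of denominator). Hence $n=m\deg u$. ∎

**Remark 3 (the rotation hypothesis).** Suppose $\sigma$ has order $m$ but rotates $L$ by $a/r$ of a turn, with $\gcd(a,r)=1$. Take for $P$ the forward arc from $v$ to $\sigma v$. Its $m$ translates go around $L$ exactly $ma/r$ times, so the same proof gives $nma/r=m\deg u$. Thus $r$ divides $\mathrm{per}(\alpha)$.

When $r<m$ one cannot conclude that $m$ divides $\mathrm{per}(\alpha)$. Let $\Gamma$ have one vertex and three loops, and let $\sigma$ be an involution that fixes the loop $L$ pointwise and exchanges the other two. Then $\mathbb ZL$ is a direct summand, but $\alpha=0$ by Theorem 2.

## 4. The exact period and index

We now prove Theorem 2. Since $J$ is smooth and geometrically integral, $\mathrm{Br}(J)$ injects into $\mathrm{Br}(k(J))$ [Mi, III.2.22 and IV.2.6]. Over a field, the period divides the index, and the index divides the degree of every finite splitting field [GS, §4.5]. It therefore suffices to show that $\mathrm{ind}(\alpha)\mid d$ and $d\mid\mathrm{per}(\alpha)$.

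### The index divides $d$

Let $y$ be a vertex or an unoriented edge. Let $K\subset k'$ be the fixed field of its stabilizer, so that $[K:k]=|Gy|$.

The corresponding line of the normalization, or the corresponding node, descends to a $K$-scheme $Y$ with a morphism $f\colon Y\to X_K$. Here $Y$ is a smooth conic or $\mathrm{Spec}\,K$. In both cases $\mathrm{Pic}^0_{Y/K}$ is trivial, so $f^*\iota\in\mathrm{Pic}_{Y/K}(J_K)$ is trivial.

The sequence (1) consists of low-degree terms of the Leray spectral sequence for $\mathbb G_m$. It also exists for $Y$, and it is compatible with $f^*$. Therefore
$$\alpha|_{J_K}=\delta_{X_K}(\iota)=\delta_Y(f^*\iota)=0.$$
So $\alpha$ is split by the extension $K(J)/k(J)$, which has degree $|Gy|$. As $y$ was arbitrary, $\mathrm{ind}(\alpha)\mid d$.

### The period is divisible by $d$

Put $n=\mathrm{per}(\alpha)$. We repeat §3 with the identity of $H$ in place of $\lambda$.

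Let $R=k'[H]$ be the Laurent polynomial ring with monomials $t^z$ for $z\in H$. Let $G$ act by $g(at^z)=g(a)t^{gz}$. The units of $R$ are the elements $at^z$ with $a\neq0$, and $\deg(at^z)=z$ defines a $G$-equivariant homomorphism $\deg\colon R^\times\to H$.

Since $R$ is a unique factorization domain, $\mathrm{Pic}(R)=0$. A line bundle of degree zero on $\mathbb P^1_R$ is pulled back from $R$, and so is trivial. The gluing description of §2 thus holds over $R$, with free modules of rank one in place of one-dimensional spaces.

The point $x\in J(R)$ with holonomy $x(z)=t^z$ is fixed by $G$. Since $R=R^G\otimes_kk'$, Galois descent gives $x\in J(R^G)$. By (A), there is a line bundle $M$ on $X_R$ with a semilinear $G$-action and with holonomy $z\mapsto t^{nz}$.

Subdivide each edge of $\Gamma$ at its midpoint, and orient both halves toward the midpoint. Let $\partial\colon C_1\to C_0$ be the integral chain complex of the subdivided graph, so that $H=\ker\partial$. The group $G$ permutes the standard bases of $C_1$ and $C_0$, without signs. The basis of $C_0$ corresponds to the vertices and unoriented edges of $\Gamma$. We regard paths in $\Gamma$ as elements of $C_1$.

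Fix a vertex $v$ of $\Gamma$ and a generator $s$ of $M_v$. For each $g\in G$, choose a path $P_g$ from $v$ to $gv$ and write
$$\tau_{P_g}s=u_g\cdot gs,\qquad u_g\in R^\times.$$
Consider the closed path that follows $P_g$, then $gP_h$, then $P_{gh}$ backwards. By (3), its holonomy is $u_g\,g(u_h)\,u_{gh}^{-1}$. Taking degrees gives
$$n(P_g+gP_h-P_{gh})=\deg u_g+g\deg u_h-\deg u_{gh}.$$
So the chains $w_g=nP_g-\deg u_g\in C_1$ satisfy
$$w_{gh}=w_g+gw_h,\qquad \partial w_g=n(gv-v).$$

Averaging the first identity over $h$ shows that the rational chain $c=|G|^{-1}\sum_h w_h$ satisfies $c=w_g+gc$. Let $b\in C_1$ be obtained by rounding every coefficient of $c$ down. Since $w_g$ is integral and $g$ permutes the basis, we still have $b=w_g+gb$. Taking boundaries gives
$$nv+\partial b=g(nv+\partial b)\qquad\text{for all }g\in G.$$
The coefficients of $nv+\partial b$ are therefore constant on $G$-orbits, and their sum is $n$. Hence $d\mid n$. ∎

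### Consequences

For Ma's universal curves, the index does not depend on the base field, and it always equals the period. This answers [Ma, Questions 6.1 and 6.2].

Theorem 2 also settles [Ma, Example 6.3], the truncated icosahedron with each edge between two hexagons doubled. There the pair (period, index) was left as one of $(30,30)$, $(30,60)$ and $(60,60)$. The vertices, the pentagon edges and the doubled edges form three orbits, each of size $60$. So the period and the index are both $60$.
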